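\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\IK}{\mathsf{IK}}
\newcommand{\FS}{\mathsf{FS}}
\newcommand{\imp}{\supset}
\newcommand{\Dia}{\Diamond}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\at}{\mathrm{at}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\tim}{\mathsf{time}}
\newcommand{\Same}{\mathrm{Same}}
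\newcommand{\Step}{\mathrm{Step}}
\newcommand{\Upd}{\mathrm{Upd}}
\newcommand{\Wrong}{\mathrm{Wrong}}

\title{On the Decision Problem for Intuitionistic Subframe Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The classical modal logic of a class of transitive frames defined by a universal sentence is always decidable. We show that this fails for intuitionistic modal logics in the style of Simpson and of Fischer Servi. For $m,n\ge2$, Simpson's logic of the preorders without two mutually incomparable chains of sizes $m$ and $n$ is decidable if and only if $m=n=2$. The positive half comes from a general theorem that also covers every finite geometric theory of transitive frames of bounded width, and in particular the intuitionistic variants of $\mathsf{K4.3}$ and $\mathsf{S4.3}$. It is proved by unfolding labelled sequents into nested sequents.
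\end{abstract}

\section{Introduction}

The formulas of the intuitionistic modal logic $\IK$ \cite{Fis84,PS86} are built from atoms and $\bot$ by $\wedge,\vee,\imp,\Box,\Dia$. We use the usual abbreviations $\top,\neg,\leftrightarrow$, and let $\wedge,\vee$ bind more tightly than $\imp,\leftrightarrow$. A \emph{birelational model} is a set of points with a preorder $\le$, a relation $R$, and a $\le$-upward closed set for each atom, such that:
\begin{itemize}
\item[(F1)] if $x\le x'$ and $xRy$, then $x'Ry'$ for some $y'\ge y$;
\item[(F2)] if $xRy$ and $y\le y'$, then $x'Ry'$ for some $x'\ge x$.
\end{itemize}
The propositional connectives have their intuitionistic Kripke semantics, and
\begin{itemize}
\item $x\models\Dia A$ iff $y\models A$ for some $y$ with $xRy$;
\item $x\models\Box A$ iff $y\models A$ whenever $x\le x'$ and $x'Ry$.
\end{itemize}
Forcing is persistent along $\le$.

Simpson \cite{Sim94} obtains extensions of $\IK$ from first-order conditions on $R$. By a \emph{theory} we mean a finite set $T$ of \emph{geometric axioms}
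\begin{equation}\label{eq:geo}
\forall\bar x\,\bigl(\varphi\to\exists\bar y\,\psi_1\vee\dots\vee\exists\bar y\,\psi_r\bigr)\qquad(r\ge0),
\end{equation}
where $\varphi$ is a conjunction of $R$-atoms and each $\psi_i$ is a conjunction of $R$-atoms and equations. Every universal sentence about $R$ is classically equivalent to a theory. A \emph{$T$-frame} is a nonempty classical model $(D,R)$ of $T$. A \emph{$T$-model} consists of
\begin{itemize}
\item a poset of \emph{worlds}, with a $T$-frame $(D_w,R_w)$ and a valuation on $D_w$ for each world $w$;
\item maps $t_{ww'}\colon D_w\to D_{w'}$ for $w\le w'$ that preserve $R$ and the atoms, where $t_{ww}$ is the identity and $t_{w'w''}\circ t_{ww'}=t_{ww''}$.
\end{itemize}
We regard it as a birelational model on the pairs $(w,d)$ with $d\in D_w$, where $(w,d)\le(w',t_{ww'}d)$, and $(w,d)R(w,e)$ iff $dR_we$. Simpson's logic $\IK(T)$ is the set of formulas valid in all $T$-models. Equivalently, it consists of the formulas whose standard translation follows from $T$ in intuitionistic first-order logic.

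In the style of Fischer Servi one can also consider the logic $\FS(T)$ of all birelational models in which every point $R$-generates a $T$-frame. For universal $T$ we have $\FS(T)\subseteq\IK(T)$.

This paper is about the decision problem for theories that contain transitivity. In the classical setting there is a uniform answer for universal theories. Their logics are subframe logics, which have the finite model property by Fine's theorem \cite{Fin85}, and they are all decidable \cite{MO13}. Does the same hold intuitionistically?

The two simplest cases, $\mathsf{IK4}$ and $\mathsf{IS4}$, were left open by Simpson, and were shown to be decidable only three decades later \cite{GKM23,Pia26,GKMS26,Fer26}. We know of no earlier answer to the general question, or even for the logics $\mathsf{IK4.3}$ and $\mathsf{IS4.3}$. The former is $\IK(T)$ for the theory consisting of transitivity and
\begin{equation}\label{eq:lin}
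xRy\wedge xRz\to yRz\vee zRy\vee y=z,
\end{equation}
and the latter is obtained by adding reflexivity. We omit outer universal quantifiers.

We show that the general answer is negative. Consider the axiom
\begin{equation}\label{eq:mn}
\bigwedge_{i<m}x_iRx_{i+1}\wedge\bigwedge_{i<n}y_iRy_{i+1}\;\to\;
x_1Ry_n\vee y_1Rx_m\vee\bigvee_{i<m}x_{i+1}Rx_i\vee\bigvee_{i<n}y_{i+1}Ry_i .
\end{equation}
A preorder satisfies it iff it is \emph{$(m+n)$-free}: it has no strict chains of sizes $m$ and $n$ such that each point of one is incomparable with each point of the other. Let $\mathsf{K4}_{m,n}$ consist of transitivity and \eqref{eq:mn}. Adding reflexivity gives $\mathsf{S4}_{m,n}$, and adding antisymmetry as well gives $\mathsf{PO}_{m,n}$. Our results are the following.
\begin{itemize}
\item If $m\ge3$ and $m\ge n\ge2$, every set of formulas between $\FS(\mathsf{K4}_{m,n})$ and $\IK(\mathsf{PO}_{m,n})$ is undecidable (Theorem~\ref{thm:undec}).
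\item $\IK(T)$ is decidable whenever the $T$-frames are transitive and their sets of strict predecessors have bounded width under inclusion (Theorem~\ref{thm:dec}). Here $T$ need not be universal. This covers $\mathsf{IK4.3}$, $\mathsf{IS4.3}$, all theories of transitive frames of bounded width, and the $(2+2)$-free preorders, that is, the interval preorders.
\end{itemize}
Together they classify the logics $\IK(\mathsf{S4}_{m,n})$ for all $m,n\ge2$.

The closest earlier work on the positive side is that of Piazza \cite{Pia26} and Fern\'andez-Duque \cite{Fer26}, who apply Kruskal's theorem to $\mathsf{IK4}$. Well-quasi-orders were used before for products with expanding domains \cite{GKWZ06}. For $\mathsf{IK4}$ it is enough to consider trees, but unravelling a frame destroys a bound on its width. We recover trees by colouring the frames, after which a map defined on the unravelling can be folded back. The folding selects maximal points, as in Fine's work \cite{Fin74,Fin85}, and our finite descriptions of sets of sequents are a variant of Petkov\v sek's letter graphs \cite{Pet02}.

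On the negative side we represent numbers by Rieger--Nishimura formulas \cite{Nis60}. Simulating counter machines with such formulas is a standard way to construct undecidable calculi; see \cite[Chapter~16]{CZ97}. In those constructions the instructions are axioms, which can be instantiated by substitution. Here the logic is fixed, and register values are passed along the edges that \eqref{eq:mn} forces to exist.

\section{Preliminaries on Labelled and Nested Sequents}

Until the end of Section~\ref{sec:dec} we fix a theory $T$ and a finite set $\Sigma$ of formulas closed under subformulas. As in \cite{Str13,ADS15}, a formula in a sequent is either an \emph{input} $A^\bullet$ or an \emph{output} $A^\circ$. We allow any number of outputs. A \emph{label} is a set of polarised formulas from $\Sigma$. A \emph{(labelled) sequent} is a nonempty directed graph, with edge relation $R$, that has a label at each node. Sequents are finite unless stated otherwise.

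A \emph{homomorphism} of sequents preserves edges and sends each node to a node whose label includes its own. We write $S\to S'$ if there is one.

\begin{definition}
A sequent $S$ is \emph{refutable} if there are a $T$-model, a world $w$, and an edge-preserving map $h$ from $S$ to $(D_w,R_w)$ such that each $(w,h(x))$ forces all inputs at $x$ and no output at $x$.
\end{definition}

Thus a formula $A\in\Sigma$ lies in $\IK(T)$ iff the sequent $S_A$ with one node, no edge, and label $\{A^\circ\}$ is not refutable. If $S\to S'$ and $S'$ is refutable, then so is $S$.

A \emph{cell} is a sequent that either is one node without a loop, or has the total edge relation and pairwise distinct labels. In the second case it is \emph{proper}. Up to isomorphism there are finitely many cells. Let $P$ be a nonempty finite strict poset with a cell assigned to each element. The sequent $S(P)$ is the disjoint union of these cells, together with all edges from the cell of $x$ to the cell of $y$ whenever $x<y$.

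Fix a number $k\ge1$. A \emph{letter} is a pair of a cell and a \emph{colour} in $\{1,\dots,k\}$. A \emph{lettered poset} is a finite strict poset with a letter at each element. We write $P\sqsubseteq Q$ if some map from $P$ to $Q$ preserves letters and $<$. Such a map induces a homomorphism $S(P)\to S(Q)$.

We use nested sequents \cite{Bru09} that have a letter $\lambda$ at each node:
\[
\Gamma::=\emptyset\mid\Gamma,[\lambda;\Gamma].
\]
A nested sequent is thus a finite forest. We regard it as a lettered poset in which every node lies below its descendants. Since there are finitely many letters, Kruskal's tree theorem \cite{Kru60} gives:

\begin{fact}\label{fact:kruskal}
Every $\sqsubseteq$-upward closed set of nested sequents is the upward closure of a finite set.
\end{fact}

The \emph{unfolding} $U(P)$ of a lettered poset $P$ is the nested sequent whose nodes are the nonempty strictly increasing sequences in $P$, ordered by proper extension. A sequence carries the letter of its last entry, so $U(P)\sqsubseteq P$.

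\begin{example}
Let $\lambda,\mu,\nu$ be distinct letters. Let $P$ have two incomparable elements with letters $\lambda,\mu$ below one element with letter $\nu$, and let $Q=[\lambda;[\nu;\emptyset]],[\mu;[\nu;\emptyset]]$. Then $U(P)\sqsubseteq Q$ but $P\not\sqsubseteq Q$.
\end{example}

The colours serve to exclude this. We call $Q$ \emph{well-coloured} if, for any two elements of the same colour, the set of predecessors of one is included in that of the other.

\begin{lemma}[Folding]\label{lem:fold}
If $Q$ is well-coloured and $U(P)\sqsubseteq Q$, then $P\sqsubseteq Q$.
\end{lemma}

\begin{proof}
Let $h$ witness $U(P)\sqsubseteq Q$. For $x\in P$, the elements $h(\pi)$ with $\pi$ ending in $x$ all carry the letter of $x$. Their sets of predecessors therefore form a chain. Let $f(x)$ be one of these elements whose set of predecessors is largest. If $x<y$ and $f(x)=h(\pi)$ with $\pi$ ending in $x$, then $f(x)<h(\pi y)$. By the choice of $f(y)$ we get $f(x)<f(y)$.
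\end{proof}

\section{Sequent Systems for $\IK(T)$}

The rules in Figure~\ref{fig:rules} are those of Simpson's labelled calculus \cite{Sim94}, in a form with several outputs; compare \cite{KS19}. We write $x{:}A^\bullet$ or $x{:}A^\circ$ for a formula at node $x$, and use commas to add material to a sequent. The sequent $S^\Downarrow$ is $S$ with all outputs removed. There is one rule of the last kind for each axiom \eqref{eq:geo} of $T$. In that rule, adding an equation means identifying two nodes and uniting their labels and edges. The nodes named in the middle column need not be distinct.

\begin{figure}[t]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
\text{rule}&\text{the conclusion $S$ contains}&\text{premises}\\\hline
\mathsf{id}&x{:}a^\bullet,\ x{:}a^\circ\quad(a\text{ an atom})&\text{none}\\
\bot^\bullet&x{:}\bot^\bullet&\text{none}\\
\wedge^\bullet&x{:}(A\wedge B)^\bullet&S,\,x{:}A^\bullet,\,x{:}B^\bullet\\
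\wedge^\circ&x{:}(A\wedge B)^\circ&S,\,x{:}A^\circ\quad\text{and}\quad S,\,x{:}B^\circ\\
\vee^\bullet&x{:}(A\vee B)^\bullet&S,\,x{:}A^\bullet\quad\text{and}\quad S,\,x{:}B^\bullet\\
\vee^\circ&x{:}(A\vee B)^\circ&S,\,x{:}A^\circ,\,x{:}B^\circ\\
\imp^\bullet&x{:}(A\imp B)^\bullet&S,\,x{:}A^\circ\quad\text{and}\quad S,\,x{:}B^\bullet\\
\imp^\circ&x{:}(A\imp B)^\circ&S^\Downarrow,\,x{:}A^\bullet,\,x{:}B^\circ\\
\Box^\bullet&x{:}(\Box A)^\bullet,\ xRy&S,\,y{:}A^\bullet\\
\Box^\circ&x{:}(\Box A)^\circ&S^\Downarrow,\,xRy,\,y{:}A^\circ\quad(y\text{ new})\\
\Dia^\bullet&x{:}(\Dia A)^\bullet&S,\,xRy,\,y{:}A^\bullet\quad(y\text{ new})\\
\Dia^\circ&x{:}(\Dia A)^\circ,\ xRy&S,\,y{:}A^\circ\\
\mathsf{geo}&\varphi(\bar x)&S,\,\psi_i(\bar x,\bar y)\quad\text{for }i=1,\dots,r\quad(\bar y\text{ new})
\end{array}
\]
\caption{The system for $\IK(T)$}\label{fig:rules}
\end{figure}

All rules other than $\imp^\circ$ and $\Box^\circ$ are called \emph{local}. The conclusion of a local rule has an evident homomorphism to each premise.

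\begin{observation}\label{obs:hom}
A homomorphism $S\to S'$ carries every rule instance with conclusion $S$ to an instance with conclusion $S'$. Each premise of the first instance has a homomorphism to the corresponding premise of the second. By induction on derivations, if $S$ is derivable then so is $S'$.
\end{observation}

\begin{definition}\label{def:closed}
A set $\cU$ of sequents is \emph{closed} if
\begin{enumerate}
\item[(a)] $S\to S'\in\cU$ implies $S\in\cU$, and
\item[(b)] every rule instance with conclusion in $\cU$ has a premise in $\cU$.
\end{enumerate}
\end{definition}

\section{Soundness and Completeness}

The argument of this section is standard. We include it because we need it for arbitrary closed sets.

\begin{theorem}[Soundness and Completeness]\label{thm:compl}
For a sequent $S$ the following are equivalent: \textup{(i)} $S$ is refutable; \textup{(ii)} $S$ belongs to a closed set; \textup{(iii)} $S$ is not derivable.
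\end{theorem}

\begin{lemma}\label{lem:sound}
The refutable sequents form a closed set.
\end{lemma}

\begin{proof}
We have already noted (a). For (b), let $h$ refute the conclusion at $w$. For a local rule, the forcing clause, or the axiom in $(D_w,R_w)$, supplies a premise and images for its new nodes. For $\imp^\circ$ and $\Box^\circ$, the forcing clause supplies a world $w'\ge w$ with a counterexample. We then use $t_{ww'}\circ h$, which preserves the edges and the inputs.
\end{proof}

\begin{lemma}\label{lem:exist}
Every member of a closed set $\cU$ is refutable.
\end{lemma}

\begin{proof}
Call a countable sequent \emph{good} if every finite sequent with a homomorphism to it lies in $\cU$. Members of $\cU$ are good. The direct limit of a chain $S_0\to S_1\to\cdots$ of good sequents is good, because a finite sequent that maps to the limit maps to some $S_i$.

Every rule instance with a good conclusion $S$ has a good premise. Otherwise choose, for each of its finitely many premises, a finite $E_i\notin\cU$ that maps to it. These maps use only finitely many nodes and edges. So there is a finite part $S'$ of $S$, containing the instance, such that each $E_i$ maps to the corresponding premise of that instance on $S'$. As $S'\in\cU$, this contradicts closedness.

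Starting from a good sequent, apply local rules, always passing to a good premise. By dovetailing, arrange that the image of every local instance that arises is eventually treated. We call the direct limit a \emph{saturation}. It is good, and every local instance in it comes from a finite stage. Hence, for every local instance, the material of one premise is already present, with existing nodes in place of the new ones. In particular its graph is a $T$-frame, and neither $\mathsf{id}$ nor $\bot^\bullet$ applies.

Given $S\in\cU$, build a tree of worlds whose root is a saturation of $S$. Each world has one child for each instance of $\imp^\circ$ or $\Box^\circ$ in it, namely a saturation of the premise. The induced maps on nodes preserve edges and inputs, and their composites serve as the maps $t_{ww'}$. Let an atom $a$ be true where $a^\bullet$ is present. By induction on formulas, all inputs are true and all outputs are false. The outputs $(A\imp B)^\circ$ and $(\Box A)^\circ$ are handled by the children. The inputs $(A\imp B)^\bullet$ and $(\Box A)^\bullet$ are present in all later worlds, where their rules have been applied. The remaining cases involve only one world.
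\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compl}]
The two lemmas show that (i) and (ii) are equivalent. By induction on derivations, a closed set contains no derivable sequent. The underivable sequents form a closed set by Observation~\ref{obs:hom}.
\end{proof}

\section{Decidability}\label{sec:dec}

In a transitive frame, $x$ is a \emph{strict predecessor} of $y$ if $xRy$ and not $yRx$. The frame is \emph{$k$-narrow} if among any $k+1$ points there are two whose sets of strict predecessors are comparable under inclusion.

\begin{theorem}[Decidability]\label{thm:dec}
Let $T$ be a theory such that, for some $k$, all $T$-frames are transitive and $k$-narrow. Then $\IK(T)$ is decidable.
\end{theorem}

Fix such $T$ and $k$. Derivations certify that a formula is in $\IK(T)$, and closed sets certify that it is not. We need finite descriptions of closed sets, and a way to check them.

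\begin{definition}
A \emph{template} is a finite set $Z$ with a transitive relation $\lhd$, which may have loops and cycles, and a cell for each element. A nonempty word $u=z_1\cdots z_l$ over $Z$ determines a strict poset $P_u$ on its positions: $i$ lies below $j$ iff $i<j$ and $z_i\lhd z_j$. Position $i$ carries the cell of $z_i$. We put
\[
\cU(Z)=\{S\mid S\to S(P_u)\text{ for some word $u$ over }Z\},
\]
and $\cU(\cZ)=\bigcup_{Z\in\cZ}\cU(Z)$ for a set $\cZ$ of templates.
\end{definition}

Call a lettered poset $Q$ a \emph{witness} if it is well-coloured and $S(Q)$ is refutable.

\begin{lemma}\label{lem:witness}
For every refutable $S$ there is a witness $Q$ with $S\to S(Q)$.
\end{lemma}

\begin{proof}
Let $h$ refute $S$ at $w$. Let $X$ be the subframe of $(D_w,R_w)$ induced on the image of $h$, and label each point by the union of the labels of its preimages. Then $S\to X$, and $X$ is refutable, transitive and $k$-narrow.

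Let $Q$ be the strict poset of clusters of $X$, where an irreflexive point counts as a cluster. Turn each cluster into a cell by keeping one point for each label that occurs in it. Then $X\to S(Q)\to X$. Preorder $Q$ by inclusion of the sets of predecessors. This preorder has no antichain of size $k+1$, so by Dilworth's theorem \cite{Dil50} it can be partitioned into at most $k$ chains. Use these as the colours.
\end{proof}

\begin{lemma}\label{lem:templates}
The set of refutable sequents equals $\cU(\cZ)$ for a finite set $\cZ$ of templates.
\end{lemma}

\begin{proof}
Consider the nested sequents $\Gamma$ such that $\Gamma\sqsubseteq Q$ holds for no witness $Q$. They form an upward closed set, which by Fact~\ref{fact:kruskal} is generated by a finite set $\cB$. For every nonempty lettered poset $P$ we have:
\begin{equation}\label{eq:avoid}
\text{if $\Gamma\not\sqsubseteq P$ for all $\Gamma\in\cB$, then $S(P)$ is refutable.}
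\end{equation}
Indeed, since $U(P)\sqsubseteq P$, no member of $\cB$ is below $U(P)$. Hence $U(P)\sqsubseteq Q$ for some witness $Q$. Lemma~\ref{lem:fold} gives $P\sqsubseteq Q$, and so $S(P)\to S(Q)$.

Let $\Phi$ be the finite set of trees $[\lambda;\Delta]$ that occur, at any depth, in members of $\cB$. Let $Q$ be a witness and $x\in Q$. Write $\at(x)$ for the set of trees in $\Phi$ that can be mapped to $Q$, preserving letters and $<$, with the root sent to $x$. Put
\[
\up(x)=\bigcup_{y>x}\at(y),\qquad \tau(x)=(\text{the letter of }x,\ \at(x),\ \up(x)).
\]
Let $Z_Q=\{\tau(x)\mid x\in Q\}$, where each triple carries the cell of its letter, and define
\[
(\lambda,a,b)\lhd(\lambda',a',b')\quad\text{iff}\quad a'\cup b'\subseteq b .
\]
This relation is transitive. There are only finitely many triples, so the set $\cZ$ of all templates $Z_Q$ is finite.

If $x<y$ in $Q$, then $\tau(x)\lhd\tau(y)$. Listing the triples along a linear extension of $Q$ therefore gives a word $u$ with $S(Q)\to S(P_u)$. By Lemma~\ref{lem:witness}, every refutable sequent lies in $\cU(\cZ)$.

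Conversely, let $u=\tau(x_1)\cdots\tau(x_l)$ be any word over $Z_Q$, and give position $i$ of $P_u$ the letter of $x_i$. We claim that a tree in $\Phi$ that maps to $P_u$ with root at $i$ belongs to $\at(x_i)$. We argue by induction on the tree. Each immediate subtree has its root at some $j$ with $\tau(x_i)\lhd\tau(x_j)$, and so belongs to $\at(x_j)\subseteq\up(x_i)$. It can thus be mapped to $Q$ strictly above $x_i$. The root has the letter of $x_i$, so these maps combine, which proves the claim.

Hence $\Gamma\sqsubseteq P_u$ with $\Gamma\in\cB$ would give $\Gamma\sqsubseteq Q$, contrary to the choice of $\cB$. By \eqref{eq:avoid}, $S(P_u)$ is refutable, and so is every sequent that maps to it.
\end{proof}

The proof does not compute $\cZ$. We shall instead search for it, using the next two lemmas.

\begin{lemma}\label{lem:member}
A sequent $S$ lies in $\cU(Z)$ iff there is a map $z$ from its nodes to $Z$ such that:
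\begin{enumerate}
\item[\textup{(i)}] the label of each node $x$ is included in some label of the cell of $z(x)$;
\item[\textup{(ii)}] if $xRy$, then $z(x)\lhd z(y)$, or $z(x)=z(y)$ and this element has a proper cell;
\item[\textup{(iii)}] if an edge $xRy$ lies on a directed cycle, possibly a loop, then $z(x)=z(y)$ and this element has a proper cell.
\end{enumerate}
\end{lemma}

\begin{proof}
A homomorphism to $S(P_u)$ yields such a map, since every cycle of $S(P_u)$ lies within one proper cell.

Conversely, let $z$ be given. By (iii) it is constant on strongly connected components. We partition the nodes into \emph{blocks}. If $z(x)\lhd z(x)$, the block of $x$ is its strongly connected component. Otherwise it is the set of all $y$ with $z(y)=z(x)$. A block with an internal edge has a proper cell, by (iii) in the first case and by (ii) in the second.

An edge $xRy$ between different blocks satisfies $z(x)\lhd z(y)$. This follows from (ii) if $z(x)\ne z(y)$, and from the definition of blocks otherwise. So on a cycle through several blocks, every value of $z$ would be related to itself, by transitivity. These blocks would then be distinct strongly connected components, which is impossible.

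We can therefore list the blocks so that all edges between them go forward. Let $u$ be the corresponding list of values of $z$. Sending each node to a node provided by (i), in the cell at the position of its block, gives $S\to S(P_u)$.
\end{proof}

\begin{lemma}\label{lem:check}
Given a finite set $\cZ$ of templates, it is decidable whether $\cU(\cZ)$ is closed.
\end{lemma}

\begin{proof}
Condition (a) of Definition~\ref{def:closed} always holds. By Observation~\ref{obs:hom}, it suffices to check (b) for the conclusions $S(P_u)$, where $u$ is a word over some $Z\in\cZ$. We express this in monadic second-order logic (MSO). By Lemma~\ref{lem:member}, membership in $\cU(\cZ)$ is an effectively given MSO property of sequents.

Fix $Z$. A node of $S(P_u)$ is a pair of a position $i$ and a node of the cell of $z_i$. Edges and labels are first-order definable in the word $u$. A rule instance is specified by a bounded tuple of positions and one of finitely many further choices. Each premise arises by adding boundedly many nodes, edges and formulas, possibly removing all outputs, and possibly identifying some of the named nodes.

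Represent a set of nodes of a premise by a tuple of sets of positions and one truth value for each new node, requiring agreement on identified nodes. This translates every MSO property of the premise into an MSO formula about $u$ and the tuple of positions. Thus (b) states that certain effectively given MSO sentences hold in all nonempty finite words. This is decidable by B\"uchi's theorem \cite{Buc60}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
Given $A$, let $\Sigma$ be its set of subformulas. Search in parallel for a derivation of $S_A$, and for a finite set $\cZ$ of templates such that $\cU(\cZ)$ is closed and contains $S_A$. The second search is effective by Lemmas~\ref{lem:member} and~\ref{lem:check}. By Theorem~\ref{thm:compl}, the first search succeeds iff $A\in\IK(T)$, and the second can succeed only if $A\notin\IK(T)$. If $A\notin\IK(T)$, it does succeed, by Lemmas~\ref{lem:sound} and~\ref{lem:templates}.
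\end{proof}

A frame has \emph{width} at most $k$ if among any $k+1$ distinct points two are related by $R$.

\begin{corollary}\label{cor:dec}
Let $T$ be a theory containing transitivity. Then $\IK(T)$ is decidable in each of the following cases:
\begin{enumerate}
\item[\textup{(i)}] the width of $T$-frames is bounded;
\item[\textup{(ii)}] $T$ is preserved under point-generated subframes, and the width of point-generated $T$-frames is bounded;
\item[\textup{(iii)}] $T$ contains \eqref{eq:mn} with $m=n=2$.
\end{enumerate}
In particular, $\mathsf{IK4.3}$ and $\mathsf{IS4.3}$ are decidable.
\end{corollary}

\begin{proof}
(i) If $xRy$, every strict predecessor of $x$ is one of $y$. So a transitive frame of width at most $k$ is $k$-narrow.

(ii) Let $k$ be the bound, and let $T'$ be $T$ with the axiom $\bigvee_{i\ne j}(x_iRx_j\vee x_i=x_j)$ in the variables $x_0,\dots,x_k$. Suppose that $A$ fails at $(w,d)$ in a $T$-model. Keep only the worlds $w'\ge w$, and in each of them the subframe generated by $t_{ww'}d$. The remaining points are closed under $\le$ and $R$, so forcing is unchanged, and we have a $T'$-model. Hence $\IK(T)=\IK(T')$, and (i) applies. This covers \eqref{eq:lin}, with $k=1$.

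(iii) Write $<$ for the strict predecessor relation. If a $T$-frame is not $1$-narrow, it has points $x_1<x_2$ and $y_1<y_2$ with $x_1\not<y_2$ and $y_1\not<x_2$. By \eqref{eq:mn} and symmetry we may assume $x_1Ry_2$. Then also $y_2Rx_1$, and $y_1<y_2\mathrel Rx_1<x_2$ gives $y_1<x_2$, a contradiction.
\end{proof}

\section{Undecidability}

\begin{theorem}[Undecidability]\label{thm:undec}
Let $m\ge3$ and $m\ge n\ge2$. Every set $\mathcal L$ of formulas with $\FS(\mathsf{K4}_{m,n})\subseteq\mathcal L\subseteq\IK(\mathsf{PO}_{m,n})$ is undecidable.
\end{theorem}

We represent a run of a counter machine by chains $G_0,G_1,\dots$, alternately of sizes $n$ and $m$. Axiom \eqref{eq:mn} forces one of two edges between $G_k$ and $G_{k+1}$. One of them passes on the next configuration, so we must forbid the other. However, the axiom also applies to chains that are not consecutive, and for these the other edge has to remain available. We therefore forbid it by a test made at a separate world. In the intended model, the chains after $G_{k+1}$ do not exist at that world, and those before $G_k$ are told apart by their time stamps.

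A \emph{machine} $M$ has two counters, finitely many states, an initial state $q_0$, and transitions $(q,o,q')$, where $o$ is $\inc_c$, $\dec_c$ or $\zero_c$ for $c\in\{1,2\}$. The operation $\inc_c$ is always enabled and increments counter $c$. The operation $\dec_c$ is enabled if that counter is positive, and decrements it. The operation $\zero_c$ is enabled if that counter is zero, and leaves it unchanged. In each configuration at most one transition is enabled. It is undecidable whether the run from $(q_0,0,0)$ is finite \cite{Min67}.

We use five \emph{registers} $\inc_1,\inc_2,\dec_1,\dec_2,\tim$, which never decrease. If the run has at least $k$ steps, let $q_k$ be the state after $k$ steps. Put $v_k(\tim)=k$, and for the other registers let $v_k(\rho)$ count the uses of the operation $\rho$ in these steps. Counter $c$ then has the value $v_k(\inc_c)-v_k(\dec_c)$. The number $i$ is represented by the pair $L_i,N_i$, where
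\[
L_0=p,\qquad N_0=\neg p,\qquad L_{i+1}=L_i\vee N_i,\qquad N_{i+1}=N_i\imp L_i .
\]
Note that $L_i\imp L_j$ is intuitionistically valid for $i\le j$.

For $e\in\{0,1\}$, let $X_e$ consist of atoms $q^e$ for all states $q$ and atoms $\alpha^e_\rho,\beta^e_\rho$ for all registers $\rho$. These superscripts are read modulo $2$. We abbreviate $\alpha^e_\tim$ by $s^e$. The configuration after $k$ steps is described by
\[
C_k=q_k^k\wedge\bigwedge_\rho\bigl((\alpha^k_\rho\leftrightarrow L_{v_k(\rho)})\wedge(\beta^k_\rho\leftrightarrow N_{v_k(\rho)})\bigr).
\]
In particular $C_k$ implies $s^k\leftrightarrow L_k$. For an operation $o$, let $\Upd^e_o$ be the conjunction, over all registers $\rho$, of
\[
\begin{array}{ll}
(\alpha^{e+1}_\rho\leftrightarrow\alpha^e_\rho\vee\beta^e_\rho)\wedge(\beta^{e+1}_\rho\leftrightarrow(\beta^e_\rho\imp\alpha^e_\rho))&\text{if }\rho\in\{o,\tim\},\\[.5ex]
(\alpha^{e+1}_\rho\leftrightarrow\alpha^e_\rho)\wedge(\beta^{e+1}_\rho\leftrightarrow\beta^e_\rho)&\text{otherwise.}
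\end{array}
\]
Further, put
\begin{gather*}
\Wrong^e_{\inc_c}=\bot,\qquad
\Wrong^e_{\dec_c}=\alpha^e_{\inc_c}\imp\alpha^e_{\dec_c},\qquad
\Wrong^e_{\zero_c}=\alpha^e_{\dec_c}\vee\beta^e_{\dec_c}\imp\alpha^e_{\inc_c},\\
\Step^e=\bigwedge_q\Bigl(q^e\imp\bigvee_{(q,o,q')}\bigl((q')^{e+1}\wedge\Upd^e_o\wedge(\Wrong^e_o\imp f)\bigr)\Bigr),
\end{gather*}
where $f$ is a new atom and the disjunction ranges over the transitions from $q$.

\begin{observation}\label{obs:wrong}
Let $o$ be $\dec_c$ or $\zero_c$. Under $C_k$, the formula $\Wrong^k_o$ is equivalent to some $L_i\imp L_j$, where $i>j$ if $o$ is enabled after $k$ steps, and $i\le j$ otherwise.
\end{observation}

\begin{lemma}\label{lem:step}
If a point forces $C_k$ and $\Step^k$ but not $f$, then the run has a further step, and the point forces $C_{k+1}$.
\end{lemma}

\begin{proof}
The point forces the disjunct for some transition $(q_k,o,q')$. It does not force $\Wrong^k_o$, so $o$ is enabled by Observation~\ref{obs:wrong}. Thus $q'=q_{k+1}$. Now $\Upd^k_o$ and the recursion for $L_i,N_i$ give $C_{k+1}$.
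\end{proof}

To pass values along edges, we define for a formula $B$ and a finite set $X$ of atoms
\[
\Same(B,X)=\bigwedge_{a\in X}\bigl((a\imp\Box(B\imp a))\wedge(\Dia(B\wedge a)\imp a)\bigr).
\]
Let $\len(j)=n$ for even $j$ and $\len(j)=m$ for odd $j$. Take new atoms $g$, $h$, $b^j$, and $c^j_i$ for $1\le i\le\len(j)$, where the superscripts of $b$ and $c$ are read modulo $4$. The atom $c^k_i$ is meant to mark the $i$-th point of $G_k$, and $b^k$ the point from which step $k$ is controlled. Let $H$ be the conjunction of the following formulas, for $0\le j<4$ and $1\le i<\len(j)$:
\begin{align}
&\Same(\top,\{p\})\tag{H1}\\
&\bigl(c^j_i\imp\Dia c^j_{i+1}\wedge\Same(c^j_{i+1},X_0\cup X_1\cup\{h\})\bigr)\wedge\neg(c^j_{i+1}\wedge\Dia c^j_i)\tag{H2}\\
&c^j_1\imp\Step^j\tag{H3}\\
&c^j_1\imp\Same(c^{j-1}_n,X_1)\wedge\Same(c^{j+1}_n,X_0)&&(j\text{ odd})\tag{H4}\\
&\bigl(c^j_1\wedge s^0\imp\Box(c^{j+1}_m\imp h)\bigr)\wedge\bigl(c^j_1\wedge\Dia(c^{j-1}_m\wedge s^1)\imp h\bigr)&&(j\text{ even})\tag{H5}\\
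&b^j\wedge\bigl(\Dia f\vee\Dia(b^{j+1}\wedge g)\bigr)\imp g\tag{H6}\\
&b^j\wedge\bigl(\Dia(b^{j+1}\wedge\Dia c^{j+1}_1)\imp g\bigr)\imp g\tag{H7}\\
&b^j\wedge\Dia(c^{j+1}_1\wedge h)\imp h\tag{H8}\\
&b^j\wedge\bigl(\Box(c^j_1\imp s^j)\imp h\bigr)\imp g.\tag{H9}
\end{align}
The formula that we associate with $M$ is
\[
A_M=H\wedge\Box H\wedge b^0\wedge\Dia(c^0_1\wedge C_0)\imp g .
\]

We first show that a countermodel to $A_M$ yields an infinite run. For the next two lemmas, fix a birelational model in which every point $R$-generates a $\mathsf{K4}_{m,n}$-frame. Call a point \emph{regular} if it forces $H\wedge\Box H$. Regular points are closed under $\le$. By transitivity and (F2), they are also closed under $R$.

\begin{lemma}\label{lem:same}
Let $x$ be regular, $x\models\Same(B,X)$, $xRy$ and $y\models B$. Then $x$ and $y$ force the same modality-free formulas over $X\cup\{p\}$. In particular, a regular point agrees with all its $R$-successors on every $L_i$.
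\end{lemma}

\begin{proof}
We use induction on the formula, for all such pairs at once. Atoms are covered by the hypothesis and (H1), and $\bot,\wedge,\vee$ are immediate. For $\imp$, note that (F1) matches every $x'\ge x$ with some $y'\ge y$ such that $x'Ry'$, and (F2) matches every $y'\ge y$ with such an $x'\ge x$. The pair $x',y'$ again satisfies the hypotheses.
\end{proof}

If the run has at least $k$ steps, a \emph{$k$-point} is a regular point that forces $b^k\wedge\Dia(c^k_1\wedge C_k)$ but not $g$.

\begin{lemma}\label{lem:stage}
If there is a $k$-point, then the run has at least $k+1$ steps and there is a $(k+1)$-point.
\end{lemma}

\begin{proof}
Let $z$ be a $k$-point. By (H7), after moving up along $\le$ we may assume that $z$ also forces $\Dia(b^{k+1}\wedge\Dia c^{k+1}_1)$. Choose $z'$ with $zRz'$ and $z'\models b^{k+1}\wedge\Dia c^{k+1}_1$. By (H6), $z'\not\models g$, and no $R$-successor of $z$ forces $f$.

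Using (H2), choose two $R$-chains. The \emph{old} chain starts at a successor of $z$ forcing $c^k_1\wedge C_k$, and its points force $c^k_1,\dots,c^k_{\len(k)}$ in turn. The \emph{new} chain starts at a successor of $z'$, and its points force $c^{k+1}_1,\dots,c^{k+1}_{\len(k+1)}$. By (H2) and Lemma~\ref{lem:same}, the points of each chain agree on all modality-free formulas over $X_0\cup X_1\cup\{h,p\}$. By (H3) and Lemma~\ref{lem:step}, the run has a further step, and the old chain forces both $C_k$ and $C_{k+1}$.

Write $x_1,\dots,x_m$ for the chain with odd superscript and $y_1,\dots,y_n$ for the other. All these points are $R$-successors of $z$, and (H2) excludes $x_{i+1}Rx_i$ and $y_{i+1}Ry_i$. So \eqref{eq:mn} gives $x_1Ry_n$ or $y_1Rx_m$.

Suppose that $y_1Rx_m$. We claim that the new chain forces $L_k\imp h$.
\begin{itemize}
\item Let $k$ be even, so that $x_m$ is new. Let $x'\ge x_m$ force $L_k$. By (F2) there is $y'\ge y_1$ with $y'Rx'$. It forces $L_k$ and $C_k$, and hence $s^0$. The first half of (H5), for $j=k$, gives $x'\models h$.
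\item Let $k$ be odd, so that $y_1$ is new. Let $y'\ge y_1$ force $L_k$. By (F1) there is $x'\ge x_m$ with $y'Rx'$. It forces $L_k$ and $C_k$, and hence $s^1$. The second half of (H5), for $j=k+1$, gives $y'\models h$.
\end{itemize}
Therefore $z\models\Dia(c^{k+1}_1\wedge(L_k\imp h))$. By (H9), some $z''\ge z$ forces $\Box(c^k_1\imp s^k)$ but not $h$. Since $z''\models\Dia(c^k_1\wedge C_k)$, one of its $R$-successors forces $L_k$. By Lemma~\ref{lem:same} they all do. Hence $z''\models\Dia(c^{k+1}_1\wedge h)$, and (H8) gives $z''\models h$, a contradiction.

So $x_1Ry_n$. By (H4) and Lemma~\ref{lem:same}, these two points agree on the modality-free formulas over $X_1\cup\{p\}$ if $k$ is even, and over $X_0\cup\{p\}$ if $k$ is odd. In both cases this includes $C_{k+1}$. Thus the new chain forces $C_{k+1}$, and $z'$ is a $(k+1)$-point.
\end{proof}

For the converse we construct a poset $D$. It consists of points $z_k$ and disjoint chains $G_k=\{u^k_1<\dots<u^k_{\len(k)}\}$, for $k\ge0$. We call the points $u^k_1$ \emph{bottoms}, and call $G_k$ even or odd according to $k$. The remaining strict relations are:
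\begin{itemize}
\item[(D1)] for $k$ odd and $l$ even: $u^k_1<u^l_n$ if $|k-l|=1$, and $u^l_1<u^k_m$ otherwise;
\item[(D2)] for distinct odd $k,l$: $u^k_1<u^l_i$ for all $i\ge3$;
\item[(D3)] only if $m=n$, for distinct even $k,l$: $u^k_1<u^l_n$;
\item[(D4)] $z_k<z_l$ if $k<l$; $z_k<u^l_1$ if $k\le l$; and $z_k<u^l_i$ for all $k,l$ and all $i\ge2$.
\end{itemize}
Clauses (D1)--(D3) put a bottom below a final segment of another chain, and this segment does not contain a bottom. It follows that the relation is a strict order as it stands.

\begin{lemma}\label{lem:free}
The poset $D$ is $(m+n)$-free.
\end{lemma}

\begin{proof}
Suppose that $E$ and $E'$ are mutually incomparable chains of sizes $m$ and $n$. The bottoms form an antichain and $m,n\ge2$, so each of $E,E'$ has a point that is not a bottom. Such a point is comparable with every $z_k$. Hence neither chain contains any $z_k$.

A chain that avoids the $z_k$ and is not contained in one $G_k$ consists of a bottom and some points placed above it by one of (D1)--(D3). Its size is at most $\max(2,m-1)<m$. So $E$ is a whole chain $G_k$. If $m=n$, the same holds for $E'$, and the two are joined by one of (D1)--(D3), a contradiction.

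Let $m>n$, so that $k$ is odd and (D3) is absent. By (D2), $E'$ contains no $u^l_i$ with $l$ odd and $i\ne2$. Apart from the points $z_j$, a point $u^l_2$ with $l$ odd is comparable only with points of $G_l$. As $n\ge2$, it is not in $E'$ either. So $E'$ lies in the even chains. These are mutually incomparable, so $E'=G_l$ for an even $l$. But then (D1) joins $E$ and $E'$.
\end{proof}

\begin{lemma}\label{lem:model}
If the run of $M$ is infinite, then $A_M\notin\IK(\mathsf{PO}_{m,n})$.
\end{lemma}

\begin{proof}
Take worlds $w_k$ and $w_{k,i}$ for $k,i\ge0$, ordered exactly by
\[
w_k\le w_l\ \text{ and }\ w_k\le w_{l,i}\quad\text{if }k\le l,\qquad\quad
w_{k,i}\le w_{k,i'}\quad\text{if }i'=i\text{ or }i'\le i-2 .
\]
The frame at $w_k$ and at each $w_{k,i}$ is
\[
D_k=\{z_0,\dots,z_{k+1}\}\cup G_0\cup\dots\cup G_{k+1},
\]
with the reflexive order inherited from $D$. It is a $\mathsf{PO}_{m,n}$-frame by Lemma~\ref{lem:free}. The maps $t_{ww'}$ are inclusions.

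Let $p$ be true exactly in the worlds $w_{k,0}$, and $f$ exactly in the worlds $w_{k,i}$, in both cases at all points. By induction on $j$,
\begin{equation}\label{eq:ladder}
w_{k,i}\models L_j\ \text{ iff }\ i\le j,\qquad\quad w_{k,i}\models N_j\ \text{ iff }\ i<j\text{ or }i=j+1 .
\end{equation}
For the step, note that $N_j\imp L_j$ fails at $w_{k,i}$ iff $w_{k,i}\le w_{k,j+1}$. The other atoms are interpreted as follows.
\begin{itemize}
\item $b^j$ is true exactly at the points $z_k$, and $c^j_i$ exactly at the points $u^k_i$, with $k\equiv j\pmod4$.
\item On $G_k$, for $r\in\{k,k+1\}$, the atom $q^r$ is true iff $q=q_r$, and $\alpha^r_\rho,\beta^r_\rho$ have the truth values of $L_{v_r(\rho)},N_{v_r(\rho)}$. At the points $z_k$ these atoms are false.
\item $g$ is false exactly at the pairs $(w,z_k)$ with $w\le w_k$.
\item $h$ is false exactly at the pairs $(w,d)$ with $w\le w_{k,k}$ and $d\in\{z_k\}\cup G_{k+1}$ for some $k$.
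\end{itemize}
This valuation is persistent, and $C_k\wedge C_{k+1}$ holds on $G_k$ in every world where $G_k$ is present. We check that $H$ holds everywhere.

(H1) holds because $p$ depends only on the world.

(H2). The only point above $u^k_i$ that is marked $c^k_{i+1}$ is $u^k_{i+1}$. Indeed, (D1) joins chains of different parity, and (D2) and (D3) lead from position $1$ to positions at least $3$. The atoms in $X_0\cup X_1\cup\{h\}$ are constant on each $G_k$ in each world. Finally, all points above $u^k_{i+1}$ lie in $G_k$, and none is marked $c^k_i$.

(H3). At $u^k_1$ take the disjunct for the transition $(q_k,o,q_{k+1})$ of the run. Its first two conjuncts hold by construction. By Observation~\ref{obs:wrong} and \eqref{eq:ladder}, $\Wrong^k_o$ fails in the worlds $w_l$. In all other worlds $f$ holds.

(H4). For odd $k$, the only points of even chains above $u^k_1$ are $u^{k-1}_n$ and $u^{k+1}_n$, and their marks differ. The chains $G_{k-1}$ and $G_k$ agree on $X_1$, and the chains $G_k$ and $G_{k+1}$ agree on $X_0$.

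(H5). A failure of either half involves a point of some $G_{k+1}$ where $h$ is false. It therefore gives a world $w\le w_{k,k}$ and a chain $G_l$ present at $w$, with $l\equiv k\pmod 2$, such that $s^l$ holds on $G_l$ at $w$, and $G_l$ is joined to $G_{k+1}$ by the second alternative of (D1). Presence at $w$ gives $l\le k+1$. Also $w\models L_l$, so $w_{k,k}\models L_l$, and $k\le l$ by \eqref{eq:ladder}. Hence $l=k$. But consecutive chains are joined only by the first alternative of (D1).

For the remaining formulas we need only consider pairs $(w,z_k)$ at which the succedent is false.

(H6). Here $w\le w_k$. At such a world $f$ is false, and $g$ is false at every $z_l$ with $l\ge k$.

(H7). Here $w\le w_k$, and $(w_k,z_k)$ forces $\Dia(b^{k+1}\wedge\Dia c^{k+1}_1)$ but not $g$. So the inner implication fails at $(w,z_k)$.

(H8). Here $w\le w_{k,k}$. The only bottoms above $z_k$ that can be present at $w$ are $u^k_1$ and $u^{k+1}_1$. Only the latter is marked $c^{k+1}_1$, and $h$ is false there.

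(H9). Here $w\le w_k\le w_{k,k}$. Every world above or equal to $w_{k,k}$ has the frame $D_k$ and forces $L_k$. The only point of $D_k$ above $z_k$ marked $c^k_1$ is $u^k_1$, where $s^k$ has the value of $L_k$. So $(w_{k,k},z_k)$ forces $\Box(c^k_1\imp s^k)$ but not $h$, and the inner implication fails at $(w,z_k)$.

Thus $(w_0,z_0)$ forces the antecedent of $A_M$ but not $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
If $A_M\notin\mathcal L$, then $A_M\notin\FS(\mathsf{K4}_{m,n})$. A countermodel contains a $0$-point, so the run of $M$ is infinite by Lemma~\ref{lem:stage}. Conversely, if the run is infinite, then $A_M\notin\mathcal L$ by Lemma~\ref{lem:model}. Hence $A_M\in\mathcal L$ iff the run is finite, and $A_M$ is computable from $M$.
\end{proof}

Since \eqref{eq:mn} is symmetric in its two chains, Theorem~\ref{thm:undec} and Corollary~\ref{cor:dec}(iii) give the classification.

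\begin{corollary}\label{cor:class}
Let $m,n\ge2$, and let $T$ be $\mathsf{K4}_{m,n}$, $\mathsf{S4}_{m,n}$ or $\mathsf{PO}_{m,n}$. Then $\IK(T)$ is decidable if and only if $m=n=2$.
\end{corollary}

\begin{corollary}
For $m\ge3$ and $m\ge n\ge2$, the logic $\FS(\mathsf{S4}_{m,n})$ is not determined by the finite models in its defining class.
\end{corollary}

\begin{proof}
The defining class is given by finitely many first-order conditions on $\le$ and $R$, together with persistence of the atoms. So the logic is recursively enumerable. If the finite models sufficed, its complement would be recursively enumerable too, contrary to Theorem~\ref{thm:undec}.
\end{proof}

\section{Conclusions}

The decidability of $\mathsf{IK4}$ and $\mathsf{IS4}$ does not extend to all universal classes of transitive frames. Forbidding the five-element poset $3+2$ already gives an undecidable logic, under Simpson's semantics and under the birelational one. For Simpson's semantics, decidability does hold for all geometric theories of narrow frames, where coloured nested sequents determine which labelled sequents are refutable.

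Some cases remain open. Theorem~\ref{thm:dec} covers the $(1+1)$-free and $(2+1)$-free preorders, but neither theorem applies to the $(m+1)$-free preorders with $m\ge3$. These are not $k$-narrow for any fixed $k$, and Lemma~\ref{lem:free} needs $n\ge2$. We also do not know whether $\FS(T)$ is decidable for every universal theory of narrow frames. Our system relies on the maps $t_{ww'}$ being functions, which keeps common successors common in later worlds.

Finally, the procedure of Section~\ref{sec:dec} searches for templates whose existence follows from Kruskal's theorem, and we have extracted no bound on their size. Its cost, and the exact complexity of $\mathsf{IS4.3}$, are left for further work.

\end{document}
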